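\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\Tm{T_{\max}}
\DeclareMathOperator\essinf{essinf}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Supercritical sources: a short proof]
{A short existence proof for the damped wave equation with hyperbolic dynamical boundary conditions and supercritical sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times \Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u) &\text{on $(0,\infty)\times \Gamma_1$,}
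\end{cases}
$$
with monotone dampings $P,Q$ and with sources $f,g$ which may be supercritical or super--supercritical. We give a short and self--contained proof of Vitillaro's local existence and continuation theorem. One pointwise inequality, dominated convergence and Gronwall's lemma show that Galerkin approximations converge strongly. The proof works in every dimension, for all finite energy data, and for sources which are merely continuous in $u$. We also give short proofs of the companion results on uniqueness, Hadamard well--posedness and global existence.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and earlier work}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with $C^1$ boundary $\Gamma$. Let $\Gamma_1$ be a relatively open subset of $\Gamma$ and $\Gamma_0=\Gamma\setminus\Gamma_1$. This note concerns the problem
\begin{equation}\label{P}
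\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times \Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u) &\text{on $(0,\infty)\times \Gamma_1$,}\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
where $\nu$ is the outer normal and $\Delta_\Gamma$ is the Laplace--Beltrami operator. For $N=2$ it describes a membrane whose free edge has its own mass and tension.

The treatment of nonlinear damping by monotonicity goes back to Lions and Strauss \cite{LS}, and its competition with a source was studied by Georgiev and Todorova \cite{GT}. A strong damping makes it possible to solve the equation for sources which do not map $H^1$ into $L^2$. As long as the source is compact from $H^1$ into the dual of the space controlled by the damping, existence follows by compactness; see Serrin, Todorova and Vitillaro \cite{STV} and Bociu and Radu \cite{BR}. Bociu and Lasiecka \cite{BL1,BL2} obtained uniqueness and well--posedness for supercritical sources of class $C^2$, by integrating the source term by parts in time.

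Vitillaro studied \eqref{P} in \cite{V1} for subcritical sources, and in \cite{V2} up to and including the borderline growth at which compactness is lost. His existence proof in \cite{V2} starts from the semigroup theory of \cite{V1} and truncates the sources twice. It then separates the compact case from the borderline one. The latter is handled by a long estimate of Bociu--Lasiecka type, which requires $C^2$ sources, low dimension and, for the largest exponents, extra integrability of $u_0$.

More recent work deals with the Dirichlet problem for $N=3$ and $C^2$ nonlinearities satisfying a dissipativity condition. Lasiecka and Narciso \cite{LN} prove well--posedness in the energy space when source and damping are both quintic. Liu, Meng, Han and Zhang \cite{LMHZ} use space--time estimates to reach some exponents beyond the borderline, which we do not consider. Both papers first construct strong solutions through higher order estimates.

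Our purpose is to show that the existence theorem of \cite{V2} needs no truncation, no regular solutions and no estimate on the derivatives of the source.

\subsection{Main assumptions}
The Sobolev exponents of $\Omega$ and $\Gamma$ are $r_\Omega=2N/(N-2)$ and $r_\Gamma=2(N-1)/(N-3)$, with $r_\Omega=\infty$ if $N=2$ and $r_\Gamma=\infty$ if $N\le3$. A prime denotes the H\"older conjugate. We always assume that $P,f$ are Carath\'eodory functions on $\Omega\times\R$, that $Q,g$ are Carath\'eodory functions on $\Gamma_1\times\R$, and that the following conditions hold, with constants $c_0,c_1>0$.
\begin{itemize}
\item[(A1)] $P$ and $Q$ are nondecreasing in the second variable. There are $m,\mu>1$ and nonnegative $\alpha\in L^\infty(\Omega)$, $\beta\in L^\infty(\Gamma_1)$ such that
\begin{align*}
|P(x,v)|&\le c_1\alpha(x)(1+|v|^{m-1}), & P(x,v)v&\ge c_0\alpha(x)|v|^m,\\
|Q(x,v)|&\le c_1\beta(x)(1+|v|^{\mu-1}), & Q(x,v)v&\ge c_0\beta(x)|v|^\mu.
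\end{align*}
\item[(A2)] There are $p,q\ge2$ such that
$$|f(x,u)|\le c_1(1+|u|^{p-1}),\qquad |g(x,u)|\le c_1(1+|u|^{q-1}).$$
\item[(A3)] If $p>1+r_\Omega/2$, then $\essinf_\Omega\alpha>0$ and $p\le1+r_\Omega/m'$.\\
If $q>1+r_\Gamma/2$, then $\essinf_{\Gamma_1}\beta>0$ and $q\le1+r_\Gamma/\mu'$.
\end{itemize}
These are (PQ1--3), the growth part of (FG1), and (FGQP1) of \cite{V2}. They are implied by assumptions (I--III) in the introduction of that paper. The source $f$ is called \emph{subcritical} if $p\le1+r_\Omega/2$, and the borderline mentioned above is $1+r_\Omega/2<p=1+r_\Omega/m'$.

\subsection{Additional assumptions}
The first of the next two conditions is used only in Theorem~\ref{thm2}, and the second only in Theorem~\ref{thm3}. Each is required also of $g$, with $q,\mu,\beta,r_\Gamma$ and an exponent $q_1$ in place of $p,m,\alpha,r_\Omega$ and $p_1$.
\begin{itemize}
\item[(A4)] $|f(x,u)-f(x,v)|\le c_1(1+|u|+|v|)^{p-2}|u-v|$. If $p>1+r_\Omega/2$, then moreover $p\ge3$, $f(x,\cdot)\in C^1(\R)$ and
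$$|f_u(x,u)-f_u(x,v)|\le c_1(1+|u|+|v|)^{p-3}|u-v|.$$
\item[(A5)] For some $p_1$ with $2\le p_1\le\min\{p,\max\{2,m\}\}$,
$$\int_0^uf(x,y)\,dy\le c_1\bigl(1+u^2+\alpha(x)|u|^{p_1}\bigr).$$
\end{itemize}
Condition (A5) is (FGQP2) of \cite{V2}. Condition (A4) follows from (FG1) and (FG2)$'$ there, because $N\le4$ gives $1+r_\Omega/2\ge3$ and $N\le5$ gives $1+r_\Gamma/2\ge3$.

\subsection{Function spaces and exponents}
We set
\begin{gather*}
H^0=L^2(\Omega)\times L^2(\Gamma_1),\qquad \cH=H^1\times H^0,\\
H^1=\{u\in H^1(\Omega):\ u_{|\Gamma}\in H^1(\Gamma),\ u_{|\Gamma}=0\text{ on }\Gamma_0\},
\end{gather*}
and embed $H^1$ in $H^0$ by $u\mapsto(u,u_{|\Gamma_1})$. A dot denotes the time derivative in $H^0$. Capital letters denote states: $U=(u,\dot u)$, $W=(w,\dot w)$, $U_0=(u_0,u_1)$. Let
$$H^{1,\rho,\theta}_{\alpha,\beta}=\{u\in H^1:\ \alpha^{1/\rho}u\in L^\rho(\Omega),\ \beta^{1/\theta}u\in L^\theta(\Gamma_1)\},\qquad H^{1,\rho,\theta}=H^{1,\rho,\theta}_{1,1},$$
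with the natural norms. We call $(\rho,\theta)\in[2,\infty)^2$ \emph{admissible} if $\rho\le\max\{r_\Omega,m\}$ and $\theta\le\max\{r_\Gamma,\mu\}$. Finally we put $s_\Omega=r_\Omega(p-2)/(r_\Omega-2)$ if $p>r_\Omega$ and $s_\Omega=2$ otherwise. The exponent $s_\Gamma$ is defined in the same way from $q$ and $r_\Gamma$.

\begin{rem}\label{exponents}
Let $p>r_\Omega$. By (A3), $\essinf_\Omega\alpha>0$ and $(p-1)/r_\Omega+1/m\le1$, so $m>p$. If also $p\ge3$, then
$$\frac{p-2}m\le\frac{p-3}{r_\Omega}+\frac1m\le1-\frac2{r_\Omega},$$
that is $s_\Omega\le m$. The same holds on $\Gamma_1$. Hence $(p,q)$ is always admissible, and $(s_\Omega,s_\Gamma)$ is admissible under (A4). For these pairs the weights $\alpha,\beta$ do not change the space. Moreover $H^{1,s_\Omega,s_\Gamma}\subset H^{1,p,q}$.
\end{rem}

\subsection{Local analysis}
Weak solutions are those of \cite{V2}; see Definition~\ref{def}. The main result is the following.

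\begin{thm}[\bf Local existence and continuation]\label{thm1}
Assume (A1--3).
\begin{itemize}
\item[(i)] For every $U_0\in\cH$ problem \eqref{P} has a maximal weak solution.
\item[(ii)] Every maximal weak solution satisfies $U\in C([0,\Tm);\cH)$ and, for $0\le t_0\le t<\Tm$, the energy identity
\begin{multline}\label{energy}
\frac12\left[\int_\Omega(u_t^2+|\nabla u|^2)+\int_{\Gamma_1}(u_t^2+|\nabla_\Gamma u|^2)\right]_{t_0}^t\\
=\int_{t_0}^t\!\int_\Omega[f(\cdot,u)-P(\cdot,u_t)]u_t+\int_{t_0}^t\!\int_{\Gamma_1}[g(\cdot,u)-Q(\cdot,u_t)]u_t.
\end{multline}
If $(\rho,\theta)$ is admissible and $u_0\in H^{1,\rho,\theta}_{\alpha,\beta}$, then $u\in C([0,\Tm);H^{1,\rho,\theta}_{\alpha,\beta})$.
\item[(iii)] If a maximal weak solution has $\Tm<\infty$, then $\|U(t)\|_\cH\to\infty$ as $t\to\Tm^-$.
\end{itemize}
\end{thm}

This contains Theorem~1.1 of \cite{V2} and its general form, Theorem~5.1 there.\footnote{We use the numbering of the arXiv version of \cite{V2}, reading $q$ for the misprinted $p$ in its formula for $s_\Gamma$.} Indeed those theorems are set in $H^{1,\sigma_\Omega,\sigma_\Gamma}\times H^0$. Here $\sigma_\Omega$ equals $2$ or $s_\Omega$, the second value occurring only if $p>r_\Omega\ge4$, and similarly for $\sigma_\Gamma$. By Remark~\ref{exponents} this space is covered by (ii). Theorem~\ref{thm1} is in fact stronger. It drops the Lipschitz condition on the sources, assumption (IV) (that is, (FG2)) and the extra integrability of $u_0$, and it has a limit instead of an upper limit in (iii).

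The idea of the proof is simple. Let $u_n$ be Galerkin approximations with weak limit $u$, and let $w_n=u_n-u$. The damping absorbs the source, up to two errors. The first is dominated by a fixed integrable function and tends to zero almost everywhere. The second is $|w_n|^\ell$, where $\ell$ lies between $2$ and the Sobolev exponent. In the borderline case compactness says nothing about this term. However, its integral is bounded by the energy of $w_n$, which tends to zero at time $0$, and so Gronwall's lemma removes it.

The single ingredients are classical. The scheme and the energy identity are in the spirit of \cite{LS,St}. Absorbing the source in the damping by Young's inequality is the usual way to get a priori bounds \cite{STV,BL2}. Inequality \eqref{key1} below is familiar from the theory of Leray--Lions operators \cite{LL}. Applying dominated convergence to a positive part is the device of Brezis and Lieb \cite{BLi}, and upgrading weak convergence through energy identities is a standard method \cite{Ba}. Our contribution is their combination in Proposition~\ref{compact}.

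The same proposition reduces continuous dependence to uniqueness.

\begin{thm}[\bf Uniqueness and Hadamard well--posedness]\label{thm2}
Assume (A1--4) and let $U_0\in H^{1,s_\Omega,s_\Gamma}\times H^0$.
\begin{itemize}
\item[(i)] The maximal weak solution $u$ of \eqref{P} is unique.
\item[(ii)] Let $(\rho,\theta)$ be admissible, and let $u_n$ be maximal weak solutions, defined in $[0,\Tm^n)$, such that $U_n(0)\to U_0$ in $H^{1,\rho,\theta}_{\alpha,\beta}\times H^0$. Then $\Tm\le\liminf_n\Tm^n$, and $U_n\to U$ in $C([0,T^*];H^{1,\rho,\theta}_{\alpha,\beta}\times H^0)$ for every $T^*<\Tm$.
\end{itemize}
In particular \eqref{P} is locally well--posed in $H^{1,s_\Omega,s_\Gamma}\times H^0$.
\end{thm}

Together with Theorem~\ref{thm1} this gives Theorems~1.2--1.4 of \cite{V2} and their general forms. The conditions (V) and (V)$'$ imposed there on the derivatives of the dampings are not needed. The endpoint space and the cases $p=m=r_\Omega$ and $q=\mu=r_\Gamma$, excluded there from well--posedness, are allowed. As recalled above, well--posedness for $N=3$ and $p=m=6$ was proved in \cite{LN} for the Dirichlet problem, under further assumptions.

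\subsection{Global analysis}
The next result, combined with the previous two, gives Theorem~1.5 of \cite{V2} and its general form.

\begin{thm}[\bf Global existence]\label{thm3}
Assume (A1--3) and (A5). Every maximal weak solution with $u_0\in H^{1,p,q}$ has $\Tm=\infty$.
\end{thm}

\subsection{Organization of the paper}
Sections~\ref{s2}--\ref{s5} contain the whole proof of Theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{s6} and~\ref{s7}. Only textbook results are used without proof.

\section{Background}\label{s2}

\subsection{Notation}
We treat the interior and the boundary at once. Let $D=\Omega\cup\Gamma_1$, with Lebesgue measure on the piece $\Omega$ and surface measure on the piece $\Gamma_1$. Then $H^0=L^2(D)$. Put $D_t=(0,t)\times D$ and
$$
\bigl(a(x),B(x,v),F(x,u)\bigr)=
\begin{cases}
\bigl(\alpha(x),P(x,v),f(x,u)+u\bigr)&\text{if $x\in\Omega$,}\\
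\bigl(\beta(x),Q(x,v),g(x,u)+u\bigr)&\text{if $x\in\Gamma_1$.}
\end{cases}
$$
We usually omit the variable $x$. The term $u$ in $F$ compensates for the last term of the scalar product
$$(u,v)_{H^1}=\int_\Omega\nabla u\cdot\nabla v+\int_{\Gamma_1}\nabla_\Gamma u\cdot\nabla_\Gamma v+\int_Duv .$$
From now on \emph{exponents are functions on $D$, constant on each piece}. The letters $m,p,p_1,r,\rho$ stand for $m,p,p_1,r_\Omega,\rho$ on $\Omega$ and for $\mu,q,q_1,r_\Gamma,\theta$ on $\Gamma_1$. For instance $L^m(D)$ means $L^m(\Omega)\times L^\mu(\Gamma_1)$. The letter $C$ denotes constants, and $\|\cdot\|$ is the Hilbert norm of $\cH$.

By the Sobolev and Rellich theorems, $H^1\hookrightarrow L^\ell(D)$ for finite $\ell\le r$, and $H^1\hookrightarrow H^0$ is compact. Our test functions will be taken in
$$X=\{\phi\in H^1:\ a^{1/m}\phi\in L^m(D)\}.$$
This Banach space is separable, being isometric to a subspace of $H^1\times L^m(D)$. It is dense in $H^0$. Indeed it contains the restrictions of the functions in $C_c^\infty(\R^N\setminus\Gamma_0)$, and the measure of $D$ is a finite Borel measure on the open set $\R^N\setminus\Gamma_0$.

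\subsection{The linear problem}
For $0<T<\infty$ let
$$\cS_T=\{u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^0):\ a^{1/m}\dot u\in L^m(D_T)\}.$$
We consider the equation
\begin{equation}\label{L}
\frac d{dt}(\dot u,\phi)_{H^0}+(u,\phi)_{H^1}=\int_Dh\phi\qquad\text{in $\mathcal D'(0,T)$,}
\end{equation}
with a forcing term of the form
\begin{equation}\label{h}
h=h_1+a^{1/m}h_2,\qquad h_1\in L^2(D_T),\quad h_2\in L^{m'}(D_T).
\end{equation}
The following lemma is of a well--known type \cite{St,V1}. We include a proof.

\begin{lem}\label{linear}
Let \eqref{h} hold and let $u\in\cS_T$ satisfy \eqref{L} for all $\phi\in X$. Then $U\in C([0,T];\cH)$ and
\begin{equation}\label{EL}
\tfrac12\|U(t)\|^2-\tfrac12\|U(t_0)\|^2=\int_{t_0}^t\!\int_Dh\dot u,\qquad t_0,t\in[0,T].
\end{equation}
Moreover, if $\varphi\in C_c((0,T);H^1)\cap C_c^1((0,T);H^0)$ and $a^{1/m}\varphi\in L^m(D_T)$, then
\begin{equation}\label{distr}
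\int_0^T\Bigl[-(\dot u,\dot\varphi)_{H^0}+(u,\varphi)_{H^1}-\int_Dh\varphi\Bigr]=0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $T'\in(T/2,T)$. For $0<\delta<T-T'$ write $v_\delta(t)=\delta^{-1}\int_t^{t+\delta}v$. Then $U_\delta:[0,T']\to\cH$ is Lipschitz. For a.e.\ $t$ we have $\dot u_\delta(t)\in X$, since this function is both a difference quotient of $u$ and an average of $\dot u$. As $X$ is separable, \eqref{L} gives, for a.e.\ $t$,
$$(\ddot u_\delta(t),\phi)_{H^0}+(u_\delta(t),\phi)_{H^1}=\int_Dh_\delta(t)\phi\qquad\text{for all $\phi\in X$.}$$
As $\delta\to0$, the averages of $U$, $a^{1/m}\dot u$, $h_1$ and $h_2$ converge in $L^2(0,T';\cH)$, $L^m(D_{T'})$, $L^2(D_{T'})$ and $L^{m'}(D_{T'})$, respectively. Taking $T'$ close to $T$ and $\phi=\varphi(t)$, integrating by parts and letting $\delta\to0$, we get \eqref{distr}.

The choice $\phi=\dot u_\delta(t)$ gives \eqref{EL} for $(u_\delta,h_\delta)$. By linearity the same argument gives \eqref{EL} for $(u_\delta-u_\eta,h_\delta-h_\eta)$. Averaging this last identity over $t_0$ yields
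$$\max_{[0,T']}\|U_\delta-U_\eta\|^2\le\frac1{T'}\int_0^{T'}\|U_\delta-U_\eta\|^2+2\int_{D_{T'}}|h_\delta-h_\eta|\,|\dot u_\delta-\dot u_\eta|,$$
and the right--hand side tends to $0$ as $\delta,\eta\to0$. So $U_\delta\to U$ in $C([0,T'];\cH)$, and \eqref{EL} holds in $[0,T']$. Reversing time we get the same conclusions in $[T-T',T]$.
\end{proof}

\section{Preliminaries}\label{s3}

On each piece of $D$ set
$$k=\begin{cases}2&\text{if $p\le1+r/2$,}\\ m&\text{otherwise,}\end{cases}\qquad\quad \ell=\max\{2,(p-1)k'\}.$$
In the second case (A3) says that $a$ is bounded away from zero and that $(p-1)m'\le r$, which forces $m>2$. So in both cases $k\ge2$, the exponent $\ell$ is finite, $2\le\ell\le r$, and
\begin{equation}\label{growth}
|F(u)|^{k'}\le C(1+|u|^\ell),\qquad |v|^k\le C(v^2+a|v|^m)\qquad\text{for $u,v\in\R$.}
\end{equation}
Hence every $u\in\cS_T$ has $\dot u\in L^k(D_T)$ and $F(u)\in L^{k'}(D_T)$. By (A1) we can also write
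\begin{equation}\label{chi}
B(\dot u)=a^{1/m}\chi,\qquad\text{with}\quad|\chi|^{m'}\le Ca(1+|\dot u|^m).
\end{equation}
Therefore $F(u)$ and $B(\dot u)$ are both of the form \eqref{h}, and by Lemma~\ref{linear} the next definition is meaningful.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{P} in $[0,T]$ is a function $u\in\cS_T$ such that
\begin{equation}\label{W}
\frac d{dt}(\dot u,\phi)_{H^0}+(u,\phi)_{H^1}=\int_D[F(u)-B(\dot u)]\phi\qquad\text{in $\mathcal D'(0,T)$}
\end{equation}
for all $\phi\in X$, and $U(0)=U_0$. A weak solution in $[0,T)$, $T\le\infty$, is a function which is a weak solution in $[0,T']$ for all $T'<T$. It is \emph{maximal} if it has no proper extension, and then we write $T=\Tm$.
\end{definition}

Definition~3.1 of \cite{V2} requires \eqref{distr}, with $h=F(u)-B(\dot u)$, instead of \eqref{W}. The two definitions agree: one implication is in Lemma~\ref{linear}, and the other follows by taking $\varphi=\eta(t)\phi$ with $\eta\in C_c^\infty(0,T)$. Two weak solutions in adjacent closed intervals, with the same state at the common endpoint, clearly glue to a weak solution.

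\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
By Lemma~\ref{linear}, a weak solution has $U$ continuous in $\cH$ and satisfies
\begin{equation}\label{E}
\tfrac12\|U(t)\|^2+\int_{t_0}^t\!\int_DB(\dot u)\dot u=\tfrac12\|U(t_0)\|^2+\int_{t_0}^t\!\int_DF(u)\dot u .
\end{equation}
This is \eqref{energy}, after cancelling $\frac12\int_Du^2\big|_{t_0}^t=\int_{t_0}^t\int_Du\dot u$. Now let $\rho$ be admissible and let $E$ be a piece of $D$. If $\rho\le r$ on $E$, then $u$ is continuous in $L^\rho(E)$ by Sobolev's embedding. Otherwise $\rho\le m$ on $E$, and H\"older's inequality gives, for every $u\in\cS_T$,
\begin{equation}\label{rho}
\|a^{1/\rho}(u(t)-u(t_0))\|_{L^\rho(E)}\le C_T\,|t-t_0|^{1/\rho'}\|a^{1/m}\dot u\|_{L^m((0,T)\times E)} .
\end{equation}
This proves the last assertion of (ii).
\end{proof}

\section{A pointwise estimate}\label{s4}

The following inequality gives both the a priori bounds and the compactness.

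\begin{lem}\label{keylemma}
For $b,z\in\R$ let $\Theta=[B(b+z)-B(b)]z$, which is nonnegative. There is a constant $C$ such that, almost everywhere in $D$ and for all $b,z,\xi\in\R$,
\begin{align}
a|z|^m&\le C\Theta+Ca(1+|b|^m),\label{key1}\\
|\xi z|&\le\tfrac12\Theta+z^2+C\bigl(1+|b|^k+|\xi|^{k'}\bigr).\label{key2}
\end{align}
\end{lem}

\begin{proof}
Put $v=b+z$. By (A1) and Young's inequality,
\begin{align*}
\Theta&=B(v)v+B(b)b-B(v)b-B(b)v\\
&\ge c_0a|v|^m-c_1a\bigl[(1+|v|^{m-1})|b|+(1+|b|^{m-1})|v|\bigr]\\
&\ge\tfrac12c_0a|v|^m-Ca(1+|b|^m),
\end{align*}
and \eqref{key1} follows. Where $k=2$, \eqref{key2} follows from $|\xi z|\le z^2+\xi^2/4$. Elsewhere $k=m$ and $a$ is bounded away from zero, so \eqref{key1} gives $|z|^m\le C_1(\Theta+1+|b|^m)$. It remains to use Young's inequality $|\xi z|\le|z|^m/(2C_1)+C|\xi|^{m'}$.
\end{proof}

\begin{lem}\label{apriori}
For every $R>0$ there is $K(R)>0$ with the following property. Let $u\in\cS_T$ satisfy $U\in C([0,T];\cH)$ and \eqref{E}. If $\|U\|\le2R$ in $[t_0,t]$, then
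\begin{equation}\label{bound}
\|U(t)\|^2+c_0\int_{t_0}^t\!\int_Da|\dot u|^m\le\|U(t_0)\|^2+K(R)(t-t_0).
\end{equation}
Moreover, with $\tau(R)=R^2/K(R)$, if $\|U(t_0)\|\le R$ then $\|U\|\le2R$ in $[t_0,t_0+\tau(R)]\cap[0,T]$.
\end{lem}

\begin{proof}
By (A1), $B(0)=0$. So \eqref{key2} with $b=0$, together with \eqref{growth}, gives
$$|F(u)\dot u|\le\tfrac12B(\dot u)\dot u+\dot u^2+C(1+|u|^\ell).$$
Inserting this in \eqref{E}, and using (A1) and $H^1\hookrightarrow L^\ell(D)$, we get \eqref{bound}. If $\|U(t_0)\|\le R$ and $\|U\|$ first reached the value $2R$ at some $t\le t_0+\tau(R)$, then \eqref{bound} would give $4R^2\le2R^2$.
\end{proof}

\section{Local existence}\label{s5}

\begin{prop}[\bf Compactness]\label{compact}
Let $X_1\subset X_2\subset\cdots$ be subspaces of $X$ with dense union. Let $u_n\in\cS_T$ satisfy \eqref{E}, and \eqref{W} for all $\phi\in X_n$. Suppose that $(U_n)$ is bounded in $C([0,T];\cH)$ and that $U_n(0)\to U_0$ in $\cH$. Then \eqref{P} has a weak solution $u$ in $[0,T]$ such that, along a subsequence, $U_n(t)\to U(t)$ in $\cH$ for every $t\in[0,T]$. Moreover, setting
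$$w_n=u_n-u,\qquad\xi_n=F(u_n)-F(u),\qquad\Theta_n=[B(\dot u_n)-B(\dot u)]\dot w_n,$$
the functions $\Theta_n$ and $\xi_n\dot w_n$ tend to $0$ in $L^1(D_T)$ along the same subsequence.
\end{prop}

\begin{proof}
\emph{Step 1: weak limits.} By \eqref{bound}, $a^{1/m}\dot u_n$ is bounded in $L^m(D_T)$. By \eqref{growth} and \eqref{chi}, $\dot u_n$ is then bounded in $L^k(D_T)$, $F(u_n)$ is bounded in $L^{k'}(D_T)$, and $B(\dot u_n)=a^{1/m}\chi_n$ with $\chi_n$ bounded in $L^{m'}(D_T)$. By the theorems of Rellich and Ascoli and by reflexivity, there are $u\in\cS_T$ and $\chi$ such that, along a subsequence,
\begin{equation}\label{weak}
\begin{aligned}
&u_n\to u\ \text{ in $C([0,T];H^0)$ and a.e.},&&u_n(t)\rightharpoonup u(t)\ \text{ in $H^1$ for all $t$},\\
&\dot u_n\rightharpoonup\dot u\ \text{ in $L^k(D_T)$},&&a^{1/m}\dot u_n\rightharpoonup a^{1/m}\dot u\ \text{ in $L^m(D_T)$},\\
&F(u_n)\rightharpoonup F(u)\ \text{ in $L^{k'}(D_T)$},&&\chi_n\rightharpoonup\chi\ \text{ in $L^{m'}(D_T)$}.
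\end{aligned}
\end{equation}
For $F(u_n)$ we used that a bounded sequence in $L^\gamma$, $1<\gamma<\infty$, which converges almost everywhere converges weakly to the same limit. Passing to the limit in \eqref{W}, we see that $u$ solves \eqref{L} with
$$h=F(u)-a^{1/m}\chi,$$
first for $\phi\in\bigcup_jX_j$ and then, by density, for all $\phi\in X$. So Lemma~\ref{linear} applies to $u$.

Let $\phi\in\bigcup_jX_j$. Integrating the equations for $u_n$ and $u$ over $(0,t)$ and using \eqref{weak}, we find
$$(\dot u_n(t)-\dot u(t),\phi)_{H^0}\to(u_1-\dot u(0),\phi)_{H^0}\qquad\text{for all $t\in[0,T]$.}$$
The left--hand side is uniformly bounded, and its integral over $(0,T)$ tends to $0$ by \eqref{weak}. So the constant on the right is $0$. Since $\bigcup_jX_j$ is dense in $H^0$, we conclude that $U(0)=U_0$ and that $U_n(t)\rightharpoonup U(t)$ in $\cH$ for all $t$.

\smallskip
\emph{Step 2: the energy of the difference.} Fix $t$. Expanding the products and using these weak convergences, we have, as $n\to\infty$,
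\begin{align*}
\|W_n(t)\|^2&=\|U_n(t)\|^2-\|U(t)\|^2+o(1),\\
\int_{D_t}\Theta_n&=\int_{D_t}B(\dot u_n)\dot u_n-\int_{D_t}a^{1/m}\chi\dot u+o(1),\\
\int_{D_t}\xi_n\dot w_n&=\int_{D_t}F(u_n)\dot u_n-\int_{D_t}F(u)\dot u+o(1).
\end{align*}
Subtract \eqref{EL} for $u$ from \eqref{E} for $u_n$, with $t_0=0$. Since $U_n(0)\to U(0)$ strongly, we get
\begin{equation}\label{diff}
\tfrac12\|W_n(t)\|^2+\int_{D_t}\Theta_n=\int_{D_t}\xi_n\dot w_n+o(1).
\end{equation}

\smallskip
\emph{Step 3: the source term.} By \eqref{growth}, $|\xi_n|^{k'}\le C(1+|u|^\ell+|w_n|^\ell)$. Apply \eqref{key2} with $b=\dot u$, $z=\dot w_n$ and $\xi=\xi_n$. For a constant $C_0>0$ independent of $n$ we obtain
$$\omega_n:=\Bigl(|\xi_n\dot w_n|-\tfrac12\Theta_n-\dot w_n^2-C_0|w_n|^\ell\Bigr)^+\le C_0\bigl(1+|\dot u|^k+|u|^\ell\bigr)\in L^1(D_T).$$
On the other hand, since $\Theta_n\ge0$ and $F(x,\cdot)$ is continuous,
$$\omega_n\le\bigl(|\xi_n\dot w_n|-\dot w_n^2\bigr)^+\le\tfrac14\xi_n^2\to0\qquad\text{a.e.\ in $D_T$.}$$
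By dominated convergence, $\omega_n\to0$ in $L^1(D_T)$. Since $2\le\ell\le r$ and $W_n$ is bounded, Sobolev's inequality gives $\int_D|w_n|^\ell\le C\|W_n\|^2$. Hence
\begin{equation}\label{source}
\int_{D_t}|\xi_n\dot w_n|\le\frac12\int_{D_t}\Theta_n+C\int_0^t\|W_n\|^2+o(1).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{diff} and \eqref{source}, for every $t$,
\begin{equation}\label{gron}
\|W_n(t)\|^2+\int_{D_t}\Theta_n\le C\int_0^t\|W_n\|^2+o(1).
\end{equation}
The function $e(t)=\limsup_n\|W_n(t)\|^2$ is bounded and measurable. By Fatou's lemma, applied to a uniformly bounded sequence, $e(t)\le C\int_0^te$. Gronwall's lemma gives $e\equiv0$. Then \eqref{gron} and \eqref{source} with $t=T$ show that $\Theta_n$ and $\xi_n\dot w_n$ tend to $0$ in $L^1(D_T)$. Finally $\dot u_n\to\dot u$ in $L^2(D_T)$, hence a.e.\ along a further subsequence. Thus $B(\dot u_n)\to B(\dot u)$ a.e., so $a^{1/m}\chi=B(\dot u)$ and $u$ is a weak solution.
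\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i) and (iii)]
We first show that \eqref{P} has a weak solution in $[0,\tau(R)]$ whenever $\|U_0\|\le R$. Choose finite dimensional spaces $X_1\subset X_2\subset\cdots$ with dense union in $X$. Let $u_{1n}$ be the $H^0$--orthogonal projection of $u_1$ onto $X_n$. We look for
$$u_n=u_0+z_n,\qquad z_n(t)\in X_n,\qquad z_n(0)=0,\quad\dot z_n(0)=u_{1n},$$
satisfying \eqref{W} for all $\phi\in X_n$. Note that $u_0$ need not belong to $X$. This is a system of ordinary differential equations for $z_n$. Its nonlinear terms are continuous, by \eqref{growth}, (A1) and dominated convergence, so Peano's theorem gives a local $C^2$ solution. The choice $\phi=\dot u_n(t)$ gives \eqref{E}. Since $\|U_n(0)\|\le R$, Lemma~\ref{apriori} shows that the solution extends to $[0,\tau(R)]$, where $\|U_n\|\le2R$. As $U_n(0)\to U_0$, Proposition~\ref{compact} provides the weak solution.

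To prove (i) we iterate this construction, starting from $t_0=0$. Given $U(t_j)$, let $R_j$ be the least positive integer with $\|U(t_j)\|\le R_j$, and continue the solution up to $t_{j+1}=t_j+\tau(R_j)$. This defines a weak solution in $[0,T)$, where $T=\sup_jt_j$. If $T<\infty$, then $\tau(R_j)\to0$, so $R_j\to\infty$ and $U$ has no continuous extension to $T$. In either case the solution is maximal.

To prove (iii), let $u$ be maximal, with $\Tm<\infty$ and $\liminf_{t\to\Tm^-}\|U(t)\|<R<\infty$. Pick $t_0>\Tm-\tau(R)$ with $\|U(t_0)\|\le R$. By Lemma~\ref{apriori}, $U$ is bounded in $[0,\Tm)$ and $a|\dot u|^m\in L^1(D_{\Tm})$. So $u$ is a weak solution in the closed interval $[0,\Tm]$. By the first part of the proof it extends beyond $\Tm$, a contradiction.
\end{proof}

\section{Uniqueness and local well--posedness}\label{s6}

Let $\Phi(x,u)=\int_0^uF(x,y)\,dy$. If $u\in\cS_T$, then $t\mapsto u(t,x)$ is absolutely continuous for a.e.\ $x\in D$, so the chain rule can be used pointwise in $x$. As in \cite{BL1,V2}, uniqueness rests on an integration by parts in time, and on splitting a coefficient into a bounded part and a small part. We organize the computation by means of the relative potential energy, in the manner of Struwe \cite{Str}.

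\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Let $u,v$ be weak solutions in $[0,T]$ with datum $U_0$. Put $w=u-v$ and $M=1+|u|+|v|$. Lemma~\ref{linear} applied to $w$ and the monotonicity of $B$ give
$$\tfrac12\|W(t)\|^2\le I_\Omega(t)+I_{\Gamma_1}(t),\qquad\text{where}\quad I_E(t)=\int_0^t\!\int_E[F(u)-F(v)]\dot w .$$
By Gronwall's lemma it suffices to find, for each piece $E$, a nonnegative $\kappa\in L^1(0,T)$ such that
\begin{equation}\label{IE}
I_E(t)\le\tfrac18\|W(t)\|^2+\int_0^t\kappa\|W\|^2 .
\end{equation}
Below $\|\cdot\|_\gamma$ is the norm of $L^\gamma(E)$. If $p\le1+r/2$ on $E$, then (A4) gives
$$\|F(u)-F(v)\|_2\le C\|M\|_{2(p-1)}^{p-2}\|w\|_{2(p-1)}\le C\|W\|,$$
and \eqref{IE} follows.

Otherwise $r<\infty$, $p\ge3$ and $\dot v\in L^m((0,T)\times E)$. Set
$$G=\Phi(u)-\Phi(v)-F(v)w,\qquad J=F(u)-F(v)-F_u(v)w .$$
By (A4), $|G|\le CM^{p-2}w^2$ and $|J|\le CM^{p-3}w^2$. The chain rule gives $\partial_tG=[F(u)-F(v)]\dot w+J\dot v$, and $G(0)=0$. Hence
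\begin{equation}\label{two}
I_E(t)\le C\int_EM(t)^{p-2}w(t)^2+C\int_0^t\!\int_EM^{p-3}w^2|\dot v| .
\end{equation}
By (A3), $(p-3)/r+2/r+1/m\le1$. So, by the inequalities of H\"older and Sobolev, the last term of \eqref{two} is at most $C\int_0^t\|\dot v\|_m\|W\|^2$.

For the first term, note that $M^{p-2}\in C([0,T];L^{r/(r-2)}(E))$. This follows from Sobolev's embedding if $p\le r$, and from Theorem~\ref{thm1}(ii) and Remark~\ref{exponents} if $p>r$. By Dini's theorem,
$$\eps_\lambda:=\max_{[0,T]}\|(M^{p-2}-\lambda)^+\|_{r/(r-2)}\to0\qquad\text{as $\lambda\to\infty$.}$$
Since $w(0)=0$,
$$\int_EM(t)^{p-2}w(t)^2\le\eps_\lambda\|w(t)\|_r^2+\lambda\|w(t)\|_2^2\le C\eps_\lambda\|W(t)\|^2+\lambda T\int_0^t\|W\|^2 .$$
For $\lambda$ large this gives \eqref{IE}. Thus two maximal solutions agree wherever both are defined, and by maximality they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
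Fix $T^*<\Tm$ and $R>\max_{[0,T^*]}\|U\|$, and let $w_n=u_n-u$. Suppose that, for some $T\in(0,T^*]$ and all large $n$, the $U_n$ are defined and uniformly bounded in $[0,T]$. We claim that
\begin{equation}\label{conv}
W_n\to0\ \text{ in $C([0,T];\cH)$},\qquad a^{1/m}\dot w_n\to0\ \text{ in $L^m(D_T)$}.
\end{equation}
It is enough to prove this along some subsequence of any given subsequence. Apply Proposition~\ref{compact} with $X_n=X$. By (i) the limit is $u$. Lemma~\ref{linear} applied to $w_n$ gives
$$\max_{[0,T]}\|W_n\|^2\le\|W_n(0)\|^2+2\int_{D_T}|\xi_n\dot w_n|\to0 .$$
So we may assume that $\dot w_n\to0$ a.e. By \eqref{key1}, the functions $(a|\dot w_n|^m-C\Theta_n)^+$ are dominated by $Ca(1+|\dot u|^m)\in L^1(D_T)$, and they tend to $0$ a.e. Since also $\Theta_n\to0$ in $L^1(D_T)$, the claim follows.

For large $n$ we have $\|U_n(0)\|\le R$. By Lemma~\ref{apriori} and Theorem~\ref{thm1}(iii), the claim applies with $T=\min\{\tau(R),T^*\}$. It shows that $\|U_n(T)\|\le R$ for large $n$. For the same reasons the claim then applies with $T=\min\{2\tau(R),T^*\}$, and so on. After finitely many steps we find that $\Tm^n>T^*$ for large $n$ and that \eqref{conv} holds with $T=T^*$. Convergence in $H^{1,\rho,\theta}_{\alpha,\beta}$ follows from \eqref{conv}: on each piece we use Sobolev's embedding if $\rho\le r$, and \eqref{rho} for $w_n$, with $t_0=0$, otherwise.
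\end{proof}

\section{Global existence}\label{s7}

The argument is a variant of the one in \cite{GT,V1}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\Tm<\infty$. Take $t_0\in[0,\Tm)$ with $\eps:=\Tm-t_0\le1$, and let $t_0<t<\Tm$. By Theorem~\ref{thm1}(ii) and Remark~\ref{exponents}, $u(t_0)$ and $u(t)$ belong to $L^p(D)$. By the pointwise chain rule and Fubini's theorem, \eqref{E} becomes
$$\tfrac12\|U(t)\|^2+\int_{t_0}^t\!\int_DB(\dot u)\dot u=\tfrac12\|U(t_0)\|^2+\int_D\bigl[\Phi(u(t))-\Phi(u(t_0))\bigr].$$
By (A5), $\Phi(u)\le C(1+u^2+a|u|^{p_1})$. For $j=2$ and $j=p_1$, H\"older's inequality in time gives
$$|u(t)|^j\le C|u(t_0)|^j+C\eps\int_{t_0}^t|\dot u|^j .$$
Moreover $a|\dot u|^{p_1}\le C(1+\dot u^2+B(\dot u)\dot u)$, because $p_1\le\max\{2,m\}$. Since $p_1\le p$, we conclude that
$$\tfrac12\|U(t)\|^2+\int_{t_0}^t\!\int_DB(\dot u)\dot u\le K_0+C\eps\int_{t_0}^t\Bigl[\|U\|^2+\int_DB(\dot u)\dot u\Bigr].$$
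Here $K_0<\infty$ depends on $t_0$ but not on $t$, and $C$ depends on neither. Choose $t_0$ so that $C\eps\le1$. The damping term on the right is then absorbed, and Gronwall's lemma shows that $U$ is bounded in $[t_0,\Tm)$. This contradicts Theorem~\ref{thm1}(iii).
\end{proof}

\end{document}
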